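\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uS}{u_{\mathcal S}}

\title[A short proof of asymptotic self-similarity]
{A short proof of asymptotic self-similarity for Hardy--H\'enon
parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chikami, Ikeda, Taniguchi and Tayachi proved that small solutions of
$\partial_tu-\Delta u=\pm|x|^\gamma|u|^{\alpha-1}u$ with asymptotically
homogeneous data approach a linear or a nonlinear self-similar solution in a
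two-parameter family of weighted Lorentz norms. We give a short, self-contained
proof of this theorem. The equation is solved directly in one norm that
dominates the whole family, so that no upgrade of regularity is needed. Both
asymptotic regimes follow from one estimate of the Duhamel term, as does the
modified linear behavior of complex-valued solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This paper concerns the large time behavior of small solutions of the
Hardy--H\'enon parabolic equation
\begin{equation}\label{HH}
 \partial_tu-\Delta u=a|x|^\gamma|u|^{\alpha-1}u
 \quad\text{in }(0,\infty)\times\R^d,
 \qquad u(0)=\varphi\in\mathcal S'(\R^d),
\end{equation}
where $d\ge1$, $a=\pm1$, $u$ is real- or complex-valued, and
\begin{equation}\label{param}
 \gamma>-\min\{2,d\},\qquad \alpha>1+\frac{2+\gamma}{d}.
\end{equation}
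The equation is preserved by the dilations
\[
 u_\lambda(t,x):=\lambda^\beta u(\lambda^2t,\lambda x),\qquad
 \beta:=\frac{2+\gamma}{\alpha-1}\in(0,d),
\]
and a solution fixed by all of them is called self-similar.

Small data that behave like $|x|^{-\sigma}$ at infinity lead to a self-similar
solution of \eqref{HH} when $\sigma=\beta$, and to one of the heat equation
when $\beta<\sigma<d$. For $\gamma=0$, see Cazenave and Weissler \cite{CW} and
Snoussi, Tayachi and Weissler \cite{STW}. The case $\gamma<0$ is due to Ben
Slimene, Tayachi and Weissler \cite{BTW}. Building on \cite{CIT}, Chikami,
Ikeda, Taniguchi and Tayachi \cite[Theorem 1.9]{CITT} covered the whole range
\eqref{param}, with distributional data and convergence in weighted Lorentz
spaces. More recently, Chouichi, Majdoub and Tayachi \cite{CMT} used smoothing
estimates in weighted Lebesgue spaces to obtain the dichotomy in $L^\infty$ for
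a degenerate diffusion, with data that are homogeneous outside a ball.

The proof in \cite{CITT} starts from the weighted Lorentz estimates for the heat
semigroup established in \cite{CITT0}, and solves the equation in the weakest
of the norms involved. The other norms are reached by iterating a regularity
lemma, first in the integrability exponent and then in the weight. Further
upgrades are needed for solutions with faster decay and for differences of
solutions. The linear and complex-valued cases also require auxiliary exponents,
which are selected by a case analysis.

We avoid these steps by working in the strongest norm from the start. The datum
enters only through $e^{t\Delta}\varphi$, which is already smoothed, so this
costs no additional hypothesis. In the variable $x/\sqrt t$, the norm of
$\jb{x}^kf$ in $L^{p,\infty}\cap L^\infty$ controls all the norms in the
theorem; here $\jb x=(1+|x|^2)^{1/2}$. It also bounds the potential
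$|x|^\gamma|f|^{\alpha-1}$ pointwise, and for this reason the heat estimates
that we need follow from one inequality between Gaussians.

Several ingredients are borrowed. The idea of proving convergence by inserting a
factor $t^\delta$ in the contraction estimate is from \cite{CW}. Including a
scale-invariant $L^\infty$ bound in the norm and splitting the Duhamel integral
is a familiar device for the Navier--Stokes equations; see for instance
\cite{KT}. For $\gamma=0$, a contraction in $L^\infty$ weighted by a power of
$t+|x|^2$ appears in \cite{FGO}. The hypotheses and the asymptotic profiles
below are those of \cite{CITT}.

We now fix the notation. Let $e^{t\Delta}f=G_t*f$ with
$G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$, and put
\[
 N(v,w)(t):=\int_0^te^{(t-\tau)\Delta}
 \big(|x|^\gamma|v(\tau)|^{\alpha-1}w(\tau)\big)\,d\tau .
\]
A solution of \eqref{HH} is a measurable function $u$ such that
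\begin{equation}\label{int}
 u(t)=e^{t\Delta}\varphi+aN(u,u)(t)\quad\text{a.e.\ in $\R^d$, for every }t>0.
\end{equation}
We write $\|f\|_{L^{q,\infty}_j}:=\||x|^jf\|_{L^{q,\infty}}$, where
$L^{\infty,\infty}=L^\infty$. Throughout the paper \eqref{param} is assumed,
and $(k,p)$ is a fixed pair such that
\begin{equation}\label{kp}
 \alpha<p\le\infty,\quad k\ge\frac{\gamma}{\alpha-1},\quad
 m:=k+\frac dp\ge0,\quad
 \frac{\beta+\gamma}{\alpha}<m<\min\Big\{\beta,\frac{d+\gamma}{\alpha}\Big\}.
\end{equation}
We set
\[
 \nu:=\frac{\alpha m-\gamma-\beta}{2}=1-\frac{\alpha(\beta-m)}2>0,\qquad
 [w]_\eta:=\sup_{t>0}t^{\frac{\beta-m}{2}+\eta}\|w(t)\|_{L^{p,\infty}_k}.
\]
Thus $[\,\cdot\,]_0$ is the norm of the space $\mathcal K^p_k$ of \cite{CITT},
and $\eta$ measures decay in excess of the self-similar rate. The letter
$\omega$ always denotes a bounded function on $\R^d$ that is homogeneous of
degree $0$.

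\subsection{Global existence and forward self-similar solutions}
The solutions under study are those of \cite[Theorems 1.5 and 1.7]{CITT}. Our
argument constructs them along the way.

\begin{prop}[Small global solutions]\label{p:exist}
For every sufficiently small $M>0$ there is $\ep>0$ with the following property.
If $[e^{t\Delta}\varphi]_0\le\ep$, then \eqref{int} has exactly one solution
with $[u]_0\le M$. The same holds for $\varphi=\omega|x|^{-\beta}$ with
$\|\omega\|_{L^\infty}\le\ep$, and in that case the solution, denoted by $\uS$,
is self-similar.
\end{prop}

\subsection{Asymptotic behaviors: real-valued case}
The main theorem reads as follows. Its statement and proof apply to
complex-valued data as well.

\begin{thm}[Asymptotically self-similar global solutions]\label{t:main}
Let $\sigma=\beta+2s$ with $0\le s<\nu$, and fix any $\theta\in(s,\nu)$. There
is $\ep=\ep(d,\alpha,\gamma,k,p,\theta)>0$ for which the following holds. Let
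$\Phi_\sigma=\omega|x|^{-\sigma}$ with $\|\omega\|_{L^\infty}\le\ep$. Let
$\varphi\in\mathcal S'(\R^d)$ satisfy $[e^{t\Delta}\varphi]_0\le\ep$ and
\begin{equation}\label{hyp}
 [e^{t\Delta}\varphi]_s<\infty,\qquad
 [e^{t\Delta}(\varphi-\Phi_\sigma)]_{s+\delta_0}<\infty
 \quad\text{for some }\delta_0>0,
\end{equation}
and let $u$ be the solution given by Proposition \ref{p:exist}. Take $W$ and
$\delta$ as follows.
\begin{itemize}
\item[(i)] {\rm(Nonlinear behavior)} If $\sigma=\beta$, let $W=\uS$ and
 $0<\delta\le\min\{\delta_0,\theta\}$.
\item[(ii)] {\rm(Linear behavior)} If $\sigma>\beta$, let
 $W=e^{t\Delta}\Phi_\sigma$ and
 $0<\delta\le\min\{\delta_0,\theta-s,(\alpha-1)s\}$.
\end{itemize}
Then, whenever
\begin{equation}\label{target}
 \tilde k\le k,\qquad p\le\tilde p\le\infty,\qquad
 \tilde m:=\tilde k+\frac d{\tilde p}\ge0,
\end{equation}
there is $C>0$ such that, for all $t>0$,
\begin{equation}\label{concl}
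 \|u(t)-W(t)\|_{L^{\tilde p,\infty}_{\tilde k}}
 \le Ct^{-\frac{\sigma-\tilde m}2-\delta},\qquad
 \big\|t^{\frac\sigma2}u(t,\sqrt t\,\cdot)-W(1)
 \big\|_{L^{\tilde p,\infty}_{\tilde k}}\le Ct^{-\delta}.
\end{equation}
If $\omega\ne0$, then for large $t$ we also have
\begin{equation}\label{two}
 C^{-1}t^{-\frac{\sigma-\tilde m}2}\le\|u(t)\|_{L^{\tilde p,\infty}_{\tilde k}}
 \le Ct^{-\frac{\sigma-\tilde m}2}.
\end{equation}
\end{thm}

\begin{rem}\label{r:compare}
We compare this statement with \cite[Theorem 1.9]{CITT}.
\begin{itemize}
\item[(a)] There $\beta$ is written $d/q_c(\gamma)$, and one assumes
 $\frac{l+\gamma}\alpha\le k\le l$ for some $l\ge\frac\gamma{\alpha-1}$. This
 implies $k\ge\frac{\gamma}{\alpha-1}$. The other conditions in \eqref{kp},
 \eqref{hyp} and \eqref{target} are unchanged. The condition $s<\nu$ is
 automatic in (i), and in (ii) it is the assumption
 $\frac{\sigma+\gamma}{d\alpha}<\frac kd+\frac1p$ of \cite{CITT}.
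\item[(b)] The statement in \cite{CITT} uses one letter for $\delta_0$ and
 $\delta$, and its proof takes that number sufficiently small. It requires
 $s+\delta<\nu$, and also $\delta\le(\alpha-1)s$ in (ii). Since $\theta<\nu$ is
 arbitrary, we obtain all these rates. The Appendix shows that
 $\delta=\delta_0$ cannot be allowed in general, either in (i) or in (ii).
\item[(c)] The assumption $\omega\neq0$ is implicit in \cite{CITT}. For
 $\omega=0$, the lower bound in \eqref{two} would contradict \eqref{concl}.
\end{itemize}
\end{rem}

\subsection{Asymptotic behaviors: complex-valued case}
The same tools apply when only one of the real and imaginary parts of the datum
has the critical decay.

\begin{thm}[Nonlinear and modified linear behavior]\label{t:complex}
Let $\sigma_1=\beta$ and $\sigma_2=\beta+2s$ with $0<s<\theta<\nu$, and let
$\ep$ be as in Theorem \ref{t:main}. For $j=1,2$, let $\varphi_j$ and
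$\Phi_j=\omega_j|x|^{-\sigma_j}$ be real and satisfy \eqref{hyp} with
$(\sigma,\delta_0)=(\sigma_j,\delta_{0j})$, and let
$\|\omega_j\|_{L^\infty}\le\ep$. Suppose that $\varphi=\varphi_1+i\varphi_2$
satisfies $[e^{t\Delta}\varphi]_0\le\ep$. Let $u=u_1+iu_2$ and $U$ be the
solutions with data $\varphi$ and $\Phi_1$. Then the linear equation
\begin{equation}\label{z}
 z=e^{t\Delta}\Phi_2+aN(U,z)
\end{equation}
has exactly one solution with $[z]_s<\infty$, and
$z(t,x)=t^{-\sigma_2/2}z(1,x/\sqrt t)$. Put
\[
 b:=\min\{1,\alpha-1\},\qquad\delta_1:=\min\{\delta_{01},s\},\qquad
 \delta_2:=\min\{\delta_{02},\theta-s,b\delta_1\}.
\]
The conclusions of Theorem \ref{t:main} hold with $(u,W,\omega,\sigma,\delta)$
replaced by $(u_1,U,\omega_1,\sigma_1,\delta_1)$ and by
$(u_2,z,\omega_2,\sigma_2,\delta_2)$.
\end{thm}

The case $\sigma_2=\beta<\sigma_1$ follows by passing to the solution
$i\bar u=u_2+iu_1$. This gives \cite[Theorem 1.11]{CITT}, read with the
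condition $s<\nu$ that it inherits from \cite[Theorem 7.2]{CITT}, from which it
is deduced there. Limit equations similar to \eqref{z} were found earlier for the
nonlinearity $u^2$ in \cite{COT}. We do not discuss the variants in
\cite[Sections 6 and 7]{CITT} that involve a second pair $(k_0,p_0)\ne(k,p)$.

\medskip
Section 2 introduces the space and proves the linear estimates, and Section 3
estimates $N$. Proposition \ref{p:exist}, Theorem \ref{t:main} and Theorem
\ref{t:complex} are deduced in Sections 4, 5 and 6, respectively. The Appendix
contains the example mentioned in Remark \ref{r:compare} and is not used in the
proofs.

\section{Preliminaries}

The sign $\lesssim$ denotes an inequality up to a constant factor, and $B$ is the
unit ball of $\R^d$.

\subsection{Function spaces}
For $1<q\le\infty$ we equip $L^{q,\infty}$ with the complete norm
\begin{equation}\label{weak}
 \|f\|_{L^{q,\infty}}=\sup_{0<|A|<\infty}|A|^{\frac1q-1}\int_A|f|\,dx .
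\end{equation}
For $q<\infty$ it is equivalent to the usual quasi-norm
$\sup_{\rho>0}\rho\,|\{|f|>\rho\}|^{1/q}$; see \cite[Section 1.1]{Gra}. The
quasi-norm shows that $|x|^{-d/q}\in L^{q,\infty}$ and that
$\||f|^\alpha\|_{L^{p/\alpha,\infty}}\lesssim\|f\|_{L^{p,\infty}}^\alpha$. From
\eqref{weak} we see that Minkowski's integral inequality holds, that
$e^{r\Delta}$ does not increase the norm, and that
$L^{q,\infty}\cap L^\infty\hookrightarrow L^{\tilde q,\infty}$ for
$\tilde q\ge q$. Moreover,
\begin{equation}\label{dil}
 \|f(\lambda\,\cdot)\|_{L^{q,\infty}_j}=\lambda^{-j-d/q}\|f\|_{L^{q,\infty}_j}.
\end{equation}

Let $L:=L^{p,\infty}\cap L^\infty$. We work in the Banach spaces $E$ and
$X_\eta$ of measurable functions on $\R^d$ and on $(0,\infty)\times\R^d$,
respectively, with norms
\[
 \|f\|_E:=\|\jb x^kf\|_L,\qquad
 \|w\|_\eta:=\sup_{t>0}t^{\frac\beta2+\eta}\|w(t,\sqrt t\,\cdot)\|_E
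 =\sup_{\lambda>0}\lambda^{2\eta}\|w_\lambda(1)\|_E .
\]
Replacing $E$ by $L^{p,\infty}_k$ in this definition gives $[w]_\eta$. Note that
\begin{equation}\label{Xeta}
 \|w\|_\eta=\|t^\eta w\|_0=\lambda^{2\eta}\|w_\lambda\|_\eta,\qquad
 X_\mu\cap X_{\mu'}\subset X_\eta\quad\text{if }\mu\le\eta\le\mu'.
\end{equation}

\begin{lem}\label{l:embed}
Under \eqref{target}, $E\hookrightarrow L^{\tilde p,\infty}_{\tilde k}$. In
particular, $[w]_\eta\lesssim\|w\|_\eta$.
\end{lem}

\begin{proof}
On $B$ we have $|x|^{\tilde k}|f|\lesssim|x|^{-d/\tilde p}\|f\|_E$, because
$\tilde m\ge0$. Outside $B$ we have $|x|^{\tilde k}|f|\lesssim\jb x^k|f|$, and
$L\hookrightarrow L^{\tilde p,\infty}$.
\end{proof}

\subsection{Linear estimates}

\begin{lem}\label{l:heat}
Let $1<q\le p$, $k\le j<d-\frac dq$ and $0\le\kappa<d$. Then
\begin{align}
 \|e^{r\Delta}f\|_E&\lesssim\|f\|_{L^{q,\infty}_j}
 &&\text{for }\tfrac12\le r\le1,\label{far}\\
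 \big\|e^{r\Delta}\big((1+|x|^{-\kappa})f\big)\big\|_E
 &\lesssim r^{-\kappa/2}\|f\|_E
 &&\text{for }0<r\le1.\label{near}
\end{align}
\end{lem}

\begin{proof}
Let $0<r\le1$ and $\ell\in\R$. Since
$G_r(x)\le2^{d/2}e^{-|x|^2/8}G_{2r}(x)$, Peetre's inequality
$\jb x^\ell\lesssim\jb{x-y}^{|\ell|}\jb y^\ell$ gives
\[
 \jb x^\ell G_r(x-y)\lesssim G_{2r}(x-y)\jb y^\ell .
\]
Use this with $\ell=m$ for $y\in B$ and with $\ell=k$ for $y\notin B$. As
$\jb x^{k-m}=\jb x^{-d/p}\in L$, we obtain
\begin{equation}\label{split}
 \|e^{r\Delta}f\|_E\lesssim\big\|e^{2r\Delta}(\one_B|f|)\big\|_{L^\infty}
 +\big\|e^{2r\Delta}(\one_{B^c}|x|^k|f|)\big\|_L .
\end{equation}

For \eqref{far}, let $g=|x|^j|f|$ have norm one in $L^{q,\infty}$. Applying
\eqref{weak} on dyadic annuli gives
$\int_B|f|\lesssim\sum_{n\ge0}2^{n(j-d+d/q)}<\infty$, which bounds the first
term in \eqref{split}. The second term is at most
$\|e^{2r\Delta}g\|_L\lesssim\|e^{2r\Delta}g\|_{L^{q,\infty}}
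+\|e^{2r\Delta}g\|_{L^\infty}$. The first of these two norms is at most one. The
other is bounded because $1\le 2r\le2$ and, by \eqref{weak}, the integral of $g$
over any unit cube is at most one.

For \eqref{near}, apply \eqref{split} to $(1+|x|^{-\kappa})f$ with $\|f\|_E=1$.
The first term is $\lesssim\|e^{2r\Delta}|x|^{-\kappa}\|_{L^\infty}$. By scaling
this equals $Cr^{-\kappa/2}$, and $C$ is finite since
$|x|^{-\kappa}\in L^1+L^\infty$. The second term is
$\lesssim\|\jb x^kf\|_L=1$.
\end{proof}

The hypotheses on the data now transfer to the stronger norms.

\begin{cor}\label{c:data}
For $\psi\in\mathcal S'(\R^d)$, $\eta\ge0$ and $\sigma=\beta+2s\in[\beta,d)$,
\[
 \|e^{t\Delta}\psi\|_\eta\lesssim[e^{t\Delta}\psi]_\eta,\qquad
 \|e^{t\Delta}(\omega|x|^{-\sigma})\|_s\lesssim\|\omega\|_{L^\infty}.
\]
\end{cor}

\begin{proof}
Let $h=e^{t\Delta}\psi$. Then $h_\lambda(1)=e^{\Delta/2}h_\lambda(\frac12)$, so
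\eqref{far} with $(j,q)=(k,p)$ gives
$\|h_\lambda(1)\|_E\lesssim\|h_\lambda(\frac12)\|_{L^{p,\infty}_k}
\lesssim\lambda^{-2\eta}[h]_\eta$. By homogeneity, the left side of the second
inequality equals $\|e^\Delta(\omega|x|^{-\sigma})\|_E$, and \eqref{far} applies
with $(j,q)=(\sigma-\frac dp,p)$.
\end{proof}

\section{Nonlinear estimates}

From now on $\theta\in(0,\nu)$ is fixed.

\begin{lem}\label{l:N}
There is $K>0$ such that, for $0\le\eta\le\theta$,
\begin{equation}\label{N}
 \|N(v,w)\|_\eta\le K\|v\|_0^{\alpha-1}\|w\|_\eta .
\end{equation}
The same inequality holds with $[\,\cdot\,]$ in place of $\|\cdot\|$.
\end{lem}

\begin{proof}
We have $N(v,w)_\lambda=N(v_\lambda,w_\lambda)$. By \eqref{Xeta} it therefore
suffices to bound $\|N(v,w)(1)\|_E$ when $\|v\|_0=\|w\|_\eta=1$. Put
$g=|v|+t^\eta|w|$ and $F=|x|^\gamma g^\alpha$. Then $\|g\|_0\le2$ and
\begin{equation}\label{N1}
 |N(v,w)(1)|\le\int_0^1\tau^{-\theta}e^{(1-\tau)\Delta}F(\tau)\,d\tau .
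\end{equation}

By \eqref{kp}, the pair $(j,q)=(\alpha k-\gamma,p/\alpha)$ satisfies the
assumptions of Lemma \ref{l:heat}. Since $[g]_0\lesssim1$,
\begin{equation}\label{F1}
 \|F(\tau)\|_{L^{q,\infty}_j}\lesssim\|g(\tau)\|_{L^{p,\infty}_k}^\alpha
 \lesssim\tau^{-\frac{\alpha(\beta-m)}2}=\tau^{\nu-1}.
\end{equation}
For $\frac12\le\tau\le1$ we have $\|g(\tau)\|_E\lesssim1$, because dilations by
factors in $[1,\sqrt2]$ are uniformly bounded on $E$. As
$(\alpha-1)k\ge\gamma$, it follows that for these $\tau$
\begin{equation}\label{F2}
 F(\tau)\lesssim|x|^\gamma\jb x^{-\gamma}g(\tau)\lesssim(1+|x|^{-\kappa})g(\tau),
 \qquad\kappa:=\max\{0,-\gamma\}<\min\{2,d\}.
\end{equation}
In \eqref{N1} we use \eqref{far} and \eqref{F1} for $\tau\le\frac12$, and
\eqref{near} and \eqref{F2} for $\tau>\frac12$. This gives
\[
 \|N(v,w)(1)\|_E\lesssim\int_0^{1/2}\tau^{\nu-\theta-1}\,d\tau
 +\int_{1/2}^1(1-\tau)^{-\kappa/2}\,d\tau<\infty ,
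\]
which proves \eqref{N}.

For the norms $[\,\cdot\,]$, which we need only for uniqueness, the same
reduction leads to \eqref{N1} and \eqref{F1}. Lemma \ref{l:embed}, \eqref{far}
and \eqref{dil} give
$\|e^{r\Delta}f\|_{L^{p,\infty}_k}\lesssim r^{-\rho}\|f\|_{L^{q,\infty}_j}$ for
all $r>0$, where $\rho=\frac{(\alpha-1)m-\gamma}2<1$ because $m<\beta$. Hence
the $L^{p,\infty}_k$ norm of \eqref{N1} is
$\lesssim\int_0^1(1-\tau)^{-\rho}\tau^{\nu-\theta-1}d\tau<\infty$.
\end{proof}

Fix any $M>0$ with $\alpha K(2M)^{\alpha-1}\le\frac12$.

\begin{cor}\label{c:absorb}
Let $\mu,\eta\in[0,\theta]$, $\|v\|_0\le2M$, $w\in X_\mu$ and $f\in X_\eta$. If
$|w|\le|f|+\alpha N(v,|w|)$, then $\|w\|_\eta\le2\|f\|_\eta$.
\end{cor}

\begin{proof}
The linear operator $T=\alpha N(v,\cdot)$ preserves positivity and has norm at
most $\frac12$ on both $X_\mu$ and $X_\eta$. By induction,
$|w|\le\sum_{n<J}T^n|f|+T^J|w|$. As $J\to\infty$ the last term tends to zero in
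$X_\mu$, hence a.e.\ in $x$ for every $t$. Thus $|w|\le\sum_{n\ge0}T^n|f|$.
\end{proof}

\section{Global existence and self-similar solutions}

\begin{proof}[Proof of Proposition \ref{p:exist}]
The mean value inequality for $\zeta\mapsto|\zeta|^{\alpha-1}\zeta$ on
$\mathbb C$ gives
\begin{equation}\label{lip}
 |N(u,u)-N(v,v)|\le\alpha N(|u|+|v|,|u-v|).
\end{equation}
If $\ep$ is small, Corollary \ref{c:data} gives
$\|e^{t\Delta}\varphi\|_0\le M/2$ for both kinds of data. By \eqref{N} and
\eqref{lip}, the map $u\mapsto e^{t\Delta}\varphi+aN(u,u)$ then sends the ball
$\{\|u\|_0\le M\}$ into itself with Lipschitz constant at most $\frac12$. Its
fixed point satisfies
$[u]_0\lesssim\|u\|_0\le2\|e^{t\Delta}\varphi\|_0\lesssim\ep$, so $[u]_0\le M$
for small $\ep$. If $v$ is another solution with $[v]_0\le M$, then \eqref{lip}
and Lemma \ref{l:N} give $[u-v]_0\le\frac12[u-v]_0$, whence $v=u$. For
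$\varphi=\omega|x|^{-\beta}$ this applies to $v=u_\lambda$, so $u$ is
self-similar.
\end{proof}

We keep this $\ep$ for the rest of the paper. If $u$ and $v$ are two such
solutions, with data $\varphi$ and $\psi$, then $\||u|+|v|\|_0\le2M$. Hence
\eqref{lip} and Corollary \ref{c:absorb} yield
\begin{equation}\label{stab}
 \|u-v\|_\eta\le2\|e^{t\Delta}(\varphi-\psi)\|_\eta
 \qquad\text{for }0\le\eta\le\theta .
\end{equation}

\section{Asymptotic behaviors: real-valued case}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{hyp} and Corollary \ref{c:data}, both $e^{t\Delta}\varphi$ and
$e^{t\Delta}\Phi_\sigma$ belong to $X_s$, and
\begin{equation}\label{lin}
 e^{t\Delta}(\varphi-\Phi_\sigma)\in X_s\cap X_{s+\delta_0}\subset X_{s+\delta}.
\end{equation}
We claim that
\begin{equation}\label{goal}
 u-W\in X_{s+\delta}.
\end{equation}

In case (i), this is \eqref{stab} with $v=\uS$ and $\eta=\delta$.

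In case (ii), \eqref{stab} with $v=0$ gives $u\in X_0\cap X_s$. Since
$(s+\delta)/\alpha\le s$, the function $g=t^{(s+\delta)/\alpha}u$ lies in $X_0$.
Therefore
\begin{equation}\label{gain}
 N(u,u)=N(g,t^{-s-\delta}g)\in X_{s+\delta}
\end{equation}
by \eqref{N}. As $u-W=e^{t\Delta}(\varphi-\Phi_\sigma)+aN(u,u)$, the claim
follows from \eqref{lin}.

In both cases $W(t,x)=t^{-\sigma/2}W(1,x/\sqrt t)$ with $W(1)\in E$, so
\eqref{goal} means that
\[
 \big\|t^{\frac\sigma2}u(t,\sqrt t\,\cdot)-W(1)\big\|_E\le Ct^{-\delta}
 \qquad\text{for all }t>0.
\]
Lemma \ref{l:embed} and \eqref{dil} turn this into \eqref{concl}. In particular,
\[
 t^{\frac{\sigma-\tilde m}2}\|u(t)\|_{L^{\tilde p,\infty}_{\tilde k}}
 \longrightarrow\|W(1)\|_{L^{\tilde p,\infty}_{\tilde k}}<\infty
 \qquad\text{as }t\to\infty.
\]
If this limit is zero, then $W\equiv0$. The equation for $W$ then gives
$e^{t\Delta}\Phi_\sigma\equiv0$, that is, $\omega=0$. This proves \eqref{two}.
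\end{proof}

\begin{rem}
One can even take $\ep$ independent of $\sigma$. Fix $\theta=\nu/2$ and let
$0<s<\nu$. Then \eqref{stab} gives $u\in X_{\min\{s,\theta\}}$. Estimate
\eqref{N} holds with some constant for every $\eta\in[0,\nu)$, and the argument
for \eqref{gain} uses no smallness. It shows that $u\in X_\eta$ implies
$u\in X_{\min\{\alpha\eta,s\}}$ for $0<\eta\le s$. Hence $u\in X_s$, and (ii)
follows for all positive $\delta\le\min\{\delta_0,(\alpha-1)s\}$ with
$s+\delta<\nu$.
\end{rem}

\section{Asymptotic behaviors: complex-valued case}

\begin{proof}[Proof of Theorem \ref{t:complex}]
By Lemma \ref{l:N}, $N(U,\cdot)$ has norm at most $\frac12$ for both
$\|\cdot\|_s$ and $[\,\cdot\,]_s$. Hence \eqref{z} has a solution $z\in X_s$,
and it is the only one with $[z]_s<\infty$. Since $U_\lambda=U$, the function
$\lambda^{2s}z_\lambda$ also solves \eqref{z}, so it equals $z$. This gives the
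stated form of $z$. By the last paragraph of the proof of Theorem \ref{t:main},
it remains to show that $u_1-U\in X_{\delta_1}$ and $u_2-z\in X_{s+\delta_2}$.

We have $e^{t\Delta}(\varphi_1-\Phi_1)\in X_0\cap X_{\delta_{01}}$ and
$e^{t\Delta}\varphi_2\in X_0\cap X_s$. Thus
$e^{t\Delta}(\varphi-\Phi_1)\in X_{\delta_1}$, and \eqref{stab} gives
$u-U\in X_{\delta_1}$. Since $U$ is real by uniqueness,
$u_1-U\in X_{\delta_1}$.

The imaginary part of \eqref{int} reads $u_2=e^{t\Delta}\varphi_2+aN(u,u_2)$, so
$u_2\in X_s$ by Corollary \ref{c:absorb}. Subtracting \eqref{z}, we get
\[
 u_2-z=f+aN(U,u_2-z),\qquad
 f:=e^{t\Delta}(\varphi_2-\Phi_2)+a\big(N(u,u_2)-N(U,u_2)\big).
\]
Since $\delta_2/b\le\delta_1$, the function $g=|u|+|U|+t^{\delta_2/b}|u-U|$ lies
in $X_0$, and
\[
 \big||u|^{\alpha-1}-|U|^{\alpha-1}\big|
 \lesssim(|u|+|U|)^{\alpha-1-b}|u-U|^b\le t^{-\delta_2}g^{\alpha-1}.
\]
Hence $|N(u,u_2)-N(U,u_2)|\lesssim N(g,t^{-\delta_2}|u_2|)$, which belongs to
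$X_{s+\delta_2}$ by \eqref{N}. Together with \eqref{lin} for $\varphi_2$, this
shows that $f\in X_{s+\delta_2}$. Corollary \ref{c:absorb} with $\mu=s$ now gives
$u_2-z\in X_{s+\delta_2}$.
\end{proof}

\section{Appendix}

We show that \eqref{concl} can fail for $\delta=\delta_0$, however small the data
are. Let $a=1$, let $\omega$ be a small positive constant, and let
$\varphi=\Phi_\sigma\one_{B^c}$. Then
$0\le\varphi\le\min\{\Phi_\sigma,\omega|x|^{-\beta}\}$. The function
$h=e^{t\Delta}(\Phi_\sigma-\varphi)$ satisfies $0\le h\le e^{t\Delta}\Phi_\sigma$
for all $t$, and $h\lesssim G_{2t}$ for $t\ge1$. So the hypotheses of Theorem
\ref{t:main} hold with $\delta_0=(d-\sigma)/2$.

The Picard iterates starting from zero are nonnegative and increase with the
datum. On $P=\{t\ge1,\ |x|\le\sqrt t\}$ we therefore have
$u\ge e^{t\Delta}\varphi\gtrsim t^{-\sigma/2}$, and also $h\gtrsim t^{-d/2}$.
Restrict the integral defining $N$ to those $(\tau,y)\in P$ with $\tau\le t/2$.
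For $(t,x)\in P$ with $t\ge4$, this gives
\begin{align*}
 N(u,u)&\gtrsim t^{-\frac d2}\int_1^{t/2}
 \tau^{\frac{d-\sigma}2-(\alpha-1)s}\,\frac{d\tau}\tau
 \gtrsim t^{-\frac\sigma2-(\alpha-1)s},\\
 N(u,h)&\gtrsim t^{-\frac d2}\int_1^{t/2}\tau^{-(\alpha-1)s}\,\frac{d\tau}\tau .
\end{align*}

If $s=0$, then $\uS\ge u\ge0$ and $\uS^\alpha-u^\alpha\ge u^{\alpha-1}(\uS-u)$.
Thus $\uS-u\ge h+N(u,\uS-u)$, and so $\uS-u\ge N(u,h)\gtrsim t^{-d/2}\log t$ on
$P$ for $t\ge4$. Hence \eqref{concl} fails for $\delta=\delta_0$.

If $s>0$ is so small that $(\alpha-1)s<\delta_0$, then
$u-e^{t\Delta}\Phi_\sigma=N(u,u)-h\gtrsim t^{-\sigma/2-(\alpha-1)s}$ on $P$ for
large $t$. Hence \eqref{concl} fails for every $\delta>(\alpha-1)s$.

\end{document}
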